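\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\dist}{\operatorname{dist}}
\title[The Support Theorem Without Decay Assumptions]{The Support Theorem For Radiation Fields Without Decay Assumptions}
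\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We determine all square integrable functions on an asymptotically Euclidean manifold whose radiation field vanishes on a half-line $s<-R$, with $R$ large. No decay is imposed on the function and no symmetry on the metric. The answer comes with a sharp stability estimate. Our results contain the support theorem which S\'a Barreto \cite{sb2} proved for rapidly decaying functions and warped product metrics.

Let $X$ be a compact connected $C^\infty$ manifold with boundary, of dimension $n\geq2$. Following Melrose \cite{mel}, a metric $g$ on its interior is called asymptotically Euclidean if, for a boundary defining function $x$,
\begin{equation}\label{metric}
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}\quad\text{on a collar }[0,\eps)\times\p X,
\end{equation}
where the metrics $h(x)$ on $\p X$ depend smoothly on $x\in[0,\eps)$. We put $h_0=h(0)$ and $r=1/x$. The metric is a warped product if $h(x)=\psi(x)h_0$.

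Let $\Delta\geq0$ be the Laplacian of $g$, and consider the Cauchy problem
\begin{equation}\label{weq}
(\p_t^2+\Delta)u=0,\qquad u(0)=f_1,\quad \p_tu(0)=f_2 .
\end{equation}
By $C_0^\infty(X)$ we mean the smooth functions supported in the interior. The energy space $H_E$ is the completion of $C_0^\infty(X)\times C_0^\infty(X)$ with respect to $E=\|\nabla f_1\|^2+\|f_2\|^2$. The next theorem is due to Friedlander \cite{fr1,fr2} and S\'a Barreto \cite{sb1}.

\begin{thm}\label{fried}
If $f_1,f_2\in C_0^\infty(X)$, then $v(s,x,y)=x^{-\frac{n-1}2}u(s+\frac1x,x,y)$ is smooth on $\mr\times[0,\eps)\times\p X$. Define the radiation field by $\mcr_+(f_1,f_2)=\p_sv|_{x=0}$. Then $\sqrt2\,\mcr_+$ extends to a unitary map of $H_E$ onto $L^2(\mr\times\p X)$, which turns translation in $t$ into translation in $s$.
\end{thm}

We abbreviate $\mcr f=\mcr_+(0,f)$. In $\mr^n$ this is a derivative of order $\frac{n-1}2$ of the Radon transform, and by Helgason's theorem \cite{helg} a rapidly decaying $f$ with $\mcr f=0$ for $s<-R$ is supported in $\{r\leq R\}$. For compactly supported functions this was extended to manifolds in \cite{sb1}; see \cite{sb3} for a local version.

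\begin{thm}\label{comp}
Let $R>1/\eps$. If $f\in C_0^\infty(X)$ and $\mcr f=0$ for $s<-R$, then $f=0$ for $r>R$.
\end{thm}

In \cite{sb2} S\'a Barreto asked whether it is enough for $f$ to be smooth and to vanish to infinite order at $\p X$. He proved that it is when $g$ is a warped product and $n\geq3$. No finite rate of decay suffices, even in $\mr^n$. This leads to a broader problem.

\begin{question}
Which $f\in L^2(X)$ satisfy $\mcr f=0$ for $s<-R$? If $\mcr f$ is small there, is $f$ close to such a function?
\end{question}

In $\mr^n$ one can separate variables. The null space of the exterior Radon transform was found in this way by Quinto \cite{quinto}. For radiation fields in odd dimensions both questions were answered by Kenig, Lawrie, Liu and Schlag \cite{klls} for radial data, and by C\^ote and Laurent \cite{cl} for general data. Li, Shen and Wei \cite{lsw} obtained related results and treated radial data in even dimensions. In even dimensions the natural stability estimate may fail \cite{cks}, and substitutes with a logarithmic loss appear, for a radial problem, in \cite{cdkm}. The null functions in $\mr^n$ are built from powers of $r$ times spherical harmonics, which have no counterpart for the metric \eqref{metric}. We replace them by
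\[
\mcp_R=\{p\in L^2(X):\ \Delta^kp=0\text{ in }\{r>R\}\text{ for some }k\}.
\]
The stability estimate depends on the spectrum of the boundary. Let
\[
\nu=\Big(\Delta_{h_0}+\tfrac{(n-2)^2}{4}\Big)^{1/2},\qquad \kappa=\inf_j\,(1+\cos\pi\nu_j),
\]
where the $\nu_j$ are the eigenvalues of $\nu$. Thus $\kappa>0$ exactly when the $\nu_j$ stay away from the odd integers.

\begin{thm}\label{main}
Let $(X,g)$ be any asymptotically Euclidean manifold of dimension $n\geq2$. There are constants $R_*$, $C$, $K$ such that the following hold for all $R\geq R_*$ and $f\in L^2(X)$.
\begin{enumerate}
\item[(i)] $\mcr f=0$ for $s<-R$ if and only if $f$ belongs to the closure of $\mcp_R$ in $L^2(X)$.
\item[(ii)] With the distance taken in $L^2(X)$,
\begin{equation}\label{stab}
\sqrt2\,\|\mcr f\|_{L^2(s<-R)}\leq\dist(f,\mcp_R)\leq C\,\big\|\log(e|s|/R)\,\mcr f\big\|_{L^2(s<-R)} .
\end{equation}
If $\kappa>0$ the logarithm can be omitted. If $\kappa=0$ it cannot be replaced by any weight which is $o(\log|s|)$ as $s\to-\infty$.
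\item[(iii)] If $\mcr f=0$ for $s<-R$, and $\nabla f$ and $x^{-N}f$ are in $L^2(X)$ for some $N\geq1$, then
\begin{equation}\label{finite}
\|f\|_{L^2(r>KR)}\leq\frac CN\big(\|f\|+R\|\nabla f\|\big).
\end{equation}
\end{enumerate}
\end{thm}

The norm of $x^{-N}f$ does not appear in \eqref{finite}. We may therefore let $N\to\infty$, and this answers the question of \cite{sb2}.

\begin{cor}\label{helgason}
Let $R>1/\eps$. If $x^{-N}f\in L^2(X)$ for every $N$ and $\mcr f=0$ for $s<-R$, then $f=0$ for $r>R$.
\end{cor}

Examples in Section \ref{proof} show that the rate $1/N$ is optimal, and that \eqref{stab} can fail if $R$ is not large. We do not know whether (i) holds for every $R>1/\eps$.

The proof in \cite{sb2} uses a Carleman estimate for each eigenfunction of $\Delta_{h_0}$, and a general metric couples these. We expand instead in Legendre polynomials of a rescaled time variable. The wave operator preserves polynomials in $t$ of a given degree, whatever the metric, and an identity of Rellich--Morawetz type survives the truncation with constants independent of the degree. For (iii) this identity plays the part of the monotone quantities of Kato \cite{kato}. For unique continuation from infinity with time dependent coefficients, which near Minkowski space requires vanishing on a larger part of null infinity, see \cite{ass}.

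\section{Energy Estimates}

We may assume that all functions are real. Let $Y=\p X$ and $R_0=2/\eps$. We write $\|\cdot\|$ and $\lan\cdot,\cdot\ran$ for the norm and inner product of $L^2(X)$ or $L^2(\mr\times Y)$, and $|\cdot|$ and $(\cdot,\cdot)$ for those of $L^2(Y,h_0)$. We set $|v|_k=|(1+\Delta_{h_0})^{k/2}v|$ and
\[
\mcn_R=\{f\in L^2(X):\ \mcr f=0\text{ for }s<-R\}.
\]

On the collar $d\mathrm{vol}_g=\gamma^2\,dr\,d\mathrm{vol}_{h_0}$, where $\gamma=r^{\frac{n-1}2}(\det h/\det h_0)^{1/4}$. A tilde will denote multiplication by $\gamma$. We have
\[
\Box:=\gamma(\p_t^2+\Delta)\gamma^{-1}=\p_t^2-\p_r^2+Q,\qquad Q=r^{-2}M(x).
\]
Here $M(x)$ is a symmetric second order operator on $Y$, smooth in $x\in[0,\eps)$, and $M_0:=M(0)=\nu^2-\frac14$. We put $\dot M=\p_xM$ and $Q_1=Q-r^{-2}M_0$. The coefficients of $Q_1$ are $O(r^{-3})$.

Given $c\in\mr$, we use in the region $|t|\leq r-c$ the variables
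\[
\rho=r-c,\qquad\sigma=t/\rho\in[-1,1],\qquad\tau=\log\rho,
\]
and we write $u^{[\sigma]}(r,y)=u(\sigma\rho,r,y)$. For $t\geq0$, let $E_c(t)$ be the energy of $u(t)$ in $\{r>c+t\}$.

\begin{lemma}\label{flux}
Let $u$ be a finite energy solution with radiation field $F$, and let $c>1/\eps$.
\begin{enumerate}
\item[(a)] For $\sigma,\sigma'\in[-1,1]$, with norms taken over $\{r>c\}$,
\[
\|\nabla u^{[\sigma]}\|^2+(1-\sigma^2)\|(u_t)^{[\sigma]}\|^2\leq E_c(0),\qquad \|(u^{[\sigma]}-u^{[\sigma']})/\rho\|^2\leq\pi^2E_c(0).
\]
\item[(b)] $E_c(0)=\|\nabla u^{[1]}\|^2+2\|F\|^2_{L^2(s<-c)}$, and $E_c(t)$ decreases to $2\|F\|^2_{L^2(s<-c)}$.
\item[(c)] As $t\to\infty$, the functions $\gamma u_t$, $\gamma u_r$, $\gamma r^{-1}\nabla_yu$, evaluated at $r=t-s$, tend to $F$, $-F$, $0$ in $L^2_{loc}(\mr\times Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density we may take data in $C_0^\infty$. (If $n=2$, a finite energy solution is only defined up to a constant, which does not affect the statement.) Then (c) follows from Theorem \ref{fried}. The energy flux through $\{t=\sigma\rho\}$ has density $|\nabla u^{[\sigma]}|^2+(1-\sigma^2)u_t^2$. Integrate the conservation law between $t=0$ and $t=\sigma\rho$, over $r<r_1$, and let $r_1\to\infty$. The flux through $r=r_1$ eventually vanishes if $|\sigma|<1$, and tends to $2\|F\|^2_{L^2(s<-c)}$ if $\sigma=1$. The case $\sigma=-1$ follows by reversing time. Likewise $E_c(0)-E_c(t)=\|\nabla u^{[1]}\|^2_{L^2(c<r<c+t)}$. This proves (b) and the first part of (a). For the second part, integrate $\p_\sigma u^{[\sigma]}=\rho\,(u_t)^{[\sigma]}$ in $\sigma$.
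\end{proof}

Since $|\nabla\log\gamma|_g\leq C/r$, part (a) gives, for $c\geq R_0$ and all $\sigma,\sigma'$,
\begin{equation}\label{mor}
\int_c^\infty\Big(|\p_r\tilde u^{[\sigma]}|^2+(1-\sigma^2)|(\tilde u_t)^{[\sigma]}|^2+r^{-2}|\tilde u^{[\sigma]}|_1^2\Big)dr\leq C\big(E_c(0)+\|u^{[\sigma']}/r\|^2\big).
\end{equation}

We shall regularize with $\Phi=\int\phi(t)\cos(t\sqrt\Delta)\,dt$, where $\phi\in C_0^\infty((-\delta,\delta))$ is even, nonnegative, and has integral one. This is a self-adjoint contraction which tends strongly to the identity as $\delta\to0$. It maps $L^2$ into $H^\infty:=\bigcap_k\operatorname{Dom}\Delta^k$. It moves supports by at most $\delta$, and hence preserves $x^NL^2$. By Theorem \ref{fried},
\[
\mcr\Delta^k\Phi f=(-\p_s^2)^k(\phi*\mcr f),\qquad k\geq0.
\]
In particular $\Phi\mcn_R\subset\mcn_{R+\delta}$. Also $\Phi\mcp_R\subset\mcp_{R+\delta}$.

\begin{lemma}\label{easy}
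If $R>1/\eps$, then $\mcp_R\subset\mcn_R$. If $p\in\mcp_R$, then $r^{2j}\Delta^jp$ and $r^{2j+1}\nabla\Delta^jp$ are square integrable near infinity for every $j$.
\end{lemma}

\begin{proof}
For some $k$, the function $\Delta^k\Phi p$ vanishes for $r>R+\delta$. By Lemma \ref{flux}(b), $\p_s^{2k}(\phi*\mcr p)=0$ for $s<-R-\delta$. Since $\phi*\mcr p\in L^2$, it vanishes there. Now let $\delta\to0$. The second claim follows from interior estimates for $\Delta^k$ on rescaled dyadic shells.
\end{proof}

We come to the basic identity. In the variables $(\tau,\sigma)$,
\begin{gather*}
\mcl:=-\rho^2\Box=\p_\tau^2-2A\p_\tau+L-\Lambda,\\
A=\sigma\p_\sigma+\tfrac12,\qquad L=-\p_\sigma(1-\sigma^2)\p_\sigma,\qquad\Lambda=(\rho/r)^2M .
\end{gather*}
Let $\Pi_J$ be the orthogonal projection of $L^2((-1,1))$ onto the polynomials of degree at most $J$. The operators $A$ and $\mcl$ preserve these polynomials. The Legendre operator $L$ commutes with $\Pi_J$, and its eigenvalues are $j(j+1)$.

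For a function $Z(\tau,\sigma,y)$ we write $Z'=\p_\tau Z$. For fixed $\tau$, we denote by $\ip\cdot\cdot$ and $\tn\cdot$ the inner product and norm of $L^2((-1,1)\times Y)$, and by $\tn\cdot_k$ the norm of $L^2((-1,1);H^k(Y))$. We put $|Z|_\p^2=|Z^{[1]}|^2+|Z^{[-1]}|^2$, $\omega=r/\rho$, and
\begin{align*}
\mce(Z)&=\tn{Z'}^2+\ip{LZ}Z-\ip{\Lambda Z}Z,\\
\mcb(Z)&=\tn{Z'}^2+\ip{LZ}Z+(\rho/r)^2\ip{(M+(x-c^{-1})\dot M)Z}Z,\\
\mcb_0(Z)&=\tn{Z'}^2+\ip{LZ}Z+(\rho/r)^2\tn Z_1^2 .
\end{align*}
Note that
\begin{equation}\label{bzero}
\int\mcb_0(Z)\frac{d\tau}\rho=\iint\Big(|\p_rZ^{[\sigma]}|^2+(1-\sigma^2)|(Z_t)^{[\sigma]}|^2+r^{-2}|Z^{[\sigma]}|_1^2\Big)d\sigma\,dr .
\end{equation}

\begin{lemma}\label{identity}
If $c\neq0$ and $Z$ is smooth, then
\begin{equation}\label{id}
(\omega\mce(Z))'=2\omega\ip{\mcl Z}{Z'}+2\omega|Z'|_\p^2-\frac c\rho\,\mcb(Z).
\end{equation}
There is $R_1\geq R_0$ such that for $r>|c|\geq R_1$ we have $|\mcb(Z)|\leq C\mcb_0(Z)$, and
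\begin{equation}\label{coer}
\mcb(Z)\geq\tfrac12\mcb_0(Z)\quad\text{if $c>0$ and $\Pi_0Z=0$, or if $c<0$ and $\Pi_2Z=0$.}
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from $2\ip{AZ'}{Z'}=|Z'|_\p^2$ and
\[
\omega'=-\frac c\rho,\qquad(\omega\Lambda)'=\frac c\rho\Big(\frac\rho r\Big)^2\big(M+(x-c^{-1})\dot M\big).
\]
We have $(M_0v,v)\geq|v|_1^2-\frac54|v|^2$. Hence, if $R_1$ is large,
\[
\big((M+(x-c^{-1})\dot M)v,v\big)\geq\tfrac12|v|_1^2-|v|^2 .
\]
It remains to see that $\frac12\ip{LZ}Z\geq(\rho/r)^2\tn Z^2$. In the first case $L\geq2$ on $Z$ and $\rho\leq r$. In the second, $L\geq12$ on $Z$ and $\rho\leq2r$.
\end{proof}

Since $\Lambda$ is bounded below, the next lemma bounds $\mce$ from above at infinity.

\begin{lemma}\label{infinity}
Let $U=U_1+U_2$ be smooth, and even or odd in $t$. Suppose that $U_1$ is a smooth solution of \eqref{weq} with $f_1$, $x^{-1/2}\nabla f_1$, $x^{-1/2}f_2\in L^2$. Suppose that, for $t\geq0$ and $r$ large, $\tilde U_2$ is a function of $(s,x,y)$, $s=t-r$, which is smooth up to $x=0$ and vanishes for $s$ sufficiently negative. Put $F=\mcr_+(f_1,f_2)+\p_s\tilde U_2|_{x=0}$. Then for every $c\in\mr$, with an absolute constant $C$,
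\[
\liminf_{\tau\to\infty}\Big(\tn{\tilde U'}^2+\ip{L\tilde U}{\tilde U}+\tn{\tilde U}^2\Big)\leq C\int_{-\infty}^{-c}|s+c|\,|F|^2\,ds .
\]
\end{lemma}

\begin{proof}
We have $\p_\tau=\rho(\p_t+\p_r)-\rho(1-\sigma)\p_t$. So the integral of the expression in parentheses over $T<\rho<2T$, with respect to $\tau$, is at most
\[
C\iint\big(|(\p_t+\p_r)\tilde U|^2+\rho^{-2}|\tilde U|^2\big)dt\,dr+\frac CT\iint(\rho-t)|\tilde U_t|^2\,dt\,dr,
\]
where both integrals are over $0<t<\rho$, $T<\rho<2T$.

The first term tends to zero as $T\to\infty$, because its integrand is integrable over $\{0<t<\rho,\ r\text{ large}\}$. This is clear for $U_2$. For $U_1$, foliate the region by the cones $t=r-c'$, $c'>c$. If $c'\geq R_0$, then \eqref{mor} bounds the integral over the cone by $C(E_{c'}(0)+\|f_1\|^2/c'^2)$, which is integrable in $c'$. If $c<c'<R_0$, it gives a uniform bound after a translation in time.

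For the second term it suffices to show that $\int_{\rho>t}(\rho-t)|\tilde U_t|^2dr$ tends to $\int_{-\infty}^{-c}|s+c||F|^2ds$ as $t\to\infty$. This follows from Lemma \ref{flux}(c). Indeed, for large $c'$ the part $r>c'+t$ of the integral is at most $(c'-c)E_{c'}(0)+\int_{c'}^\infty E_a(0)\,da$, which is small uniformly in $t\geq0$.
\end{proof}

\section{Approximation By Polynomial Solutions}

The goal of this section is the following result.

\begin{prop}\label{approx}
If $R'>R\geq R_1$, then $\mcn_R\subset\overline{\mcp_{R'}}$.
\end{prop}

After applying $\Phi$ and increasing $R$ slightly, it is enough to consider $f\in\mcn_R\cap H^\infty$. Let $u$ be the solution with data $(0,f)$, and take $c=R$. Constants may depend on $R$. By a \emph{polynomial} we mean an odd polynomial in $\sigma$ whose coefficients are functions on $\{r>R\}$. Let $P_\ell$ be the projection onto the first $\ell$ eigenfunctions of $\Delta_{h_0}$.

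We first construct polynomials which almost solve the equation.

\begin{lemma}\label{almost}
There are smooth polynomials $q_\ell$ such that, as $\ell\to\infty$,
\[
\int_R^\infty\Big(\omega^2\tn{\mcl q_\ell}_{-1}^2+\tn{q_\ell-P_\ell\tilde u}^2+|q_\ell-P_\ell\tilde u|_\p^2\Big)dr\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
For functions on $\{|t|\leq\rho\}$ define
\[
[b]_l=\operatorname*{ess\,sup}_{|\sigma|<1}\Big(\int_R^\infty|b^{[\sigma]}|_l^2\,dr\Big)^{1/2},\qquad\mct b(t,r)=\int_0^\infty b(t+a,r+a)\,da .
\]
As a function of $\rho$, $(\mct b)^{[\sigma]}(\rho)=\rho\int_1^\infty b^{[1-(1-\sigma)/\lambda]}(\lambda\rho)\,d\lambda$. Suppose that a weight $\mu(\rho)>0$ satisfies $\mu(\lambda\rho)\geq\lambda^\alpha\mu(\rho)$ for $\lambda\geq1$, where $\alpha\geq0$. Then Minkowski's inequality gives
\begin{equation}\label{hardy}
[\mu\mct b]_l\leq(\alpha+\tfrac12)^{-1}[\rho\mu b]_l .
\end{equation}

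For $f\in C_0^\infty$, integrating $(\p_t+\p_r)(\p_t-\p_r)\tilde u=-Q\tilde u$ along outgoing rays gives
\[
(\p_t-\p_r)\tilde u=2(\mcr f)(t-r)+\mct Q\tilde u .
\]
By Lemma \ref{flux}(a), $[\tilde u/\rho]_0\leq\pi\|f\|$. So by \eqref{hardy} the formula extends to all $f\in L^2$. For our $f$ the first term on the right vanishes when $|t|<\rho$.

Let $u_k=\p_t^k\tilde u$, and let $\p$ stand for $(\p_t,\p_r)$. We claim that for all $k\geq0$
\begin{equation}\label{induct}
(\p_t-\p_r)u_k=\mct Qu_k,\qquad[\rho^{k-1}u_k]_{-2k}<\infty .
\end{equation}
We know this for $k=0$. If it holds for $k$, then \eqref{hardy} bounds $[\rho^k(\p_t-\p_r)u_k]_{-2k-2}$. As $u_k$ is even or odd in $t$, the same bound holds for $(\p_t+\p_r)u_k$. Hence $[\rho^k\p u_k]_{-2k-2}<\infty$. This is the second claim for $k+1$, and it allows us to differentiate the first in $t$.

Fix $\ell$, and let $v=P_\ell\tilde u$ and $v_k=\p_t^kv$. We show that $v_k$ gains one power of $\rho$ when $k$ is large. Let $k\geq4$ and $\mu=\rho^{k-1}\min(\rho,T)$, so that $[\mu v_k]_0<\infty$. Integrating from infinity with $\sigma$ fixed, we get as in \eqref{hardy} that $[\mu v_k]_0\leq Ck^{-1}[\rho\mu\,\p v_k]_0$. Next, $P_\ell Qu_k=r^{-2}M_0v_k+P_\ell Q_1u_k$, so \eqref{hardy} and \eqref{induct} give
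\[
[\rho\mu\,\p v_k]_0\leq C_\ell\,k^{-1}[\mu v_k]_0+C_{k,\ell},
\]
with constants independent of $T$. Fix $k$ so large that $CC_\ell k^{-2}<\frac12$, and let $T\to\infty$. We obtain $[\rho^kv_k]_0+[\rho^{k+1}\p v_k]_0<\infty$. Since $\p_\sigma^kv=\rho^kv_k$, and $v$ is smooth near $(t,r)=(0,R)$, it follows that
\begin{equation}\label{gain}
\int_R^\infty\big(\tn{\p_\sigma^kv}^2+\omega^2\tn{\p_\sigma^kv'}^2\big)dr<\infty .
\end{equation}

For $J\geq k$ and $a\in C^\infty([-1,1])$ we have
\begin{equation}\label{legendre}
\|(1-\Pi_J)a\|_{H^1}\leq CJ^{-1}\|\p_\sigma^ka\|_{L^2}.
\end{equation}
To see this, subtract a Taylor polynomial, so that $\|L^2a\|_{L^2}\leq C\|\p_\sigma^ka\|_{L^2}$. Then use that the normalized Legendre polynomial of degree $j$ has $H^1$ norm $O(j^2)$.

Because $A$ preserves the range of $\Pi_J$,
\[
\mcl\Pi_Jv=\Pi_J\mcl v+2\Pi_JA(1-\Pi_J)v' .
\]
By \eqref{gain} and \eqref{legendre} we can choose $J=J(\ell)$ so that, for $q_\ell=\Pi_Jv$, the integral in the lemma is at most $\ell^{-1}+2\int\omega^2\tn{\mcl v}_{-1}^2dr$. Finally $\omega\mcl v=-r\rho(Q_1P_\ell-P_\ell Q_1)\tilde u$. In $H^{-1}(Y)$ this is bounded by $Cr^{-1}|\tilde u|_1$, uniformly in $\ell$, and it tends to zero for each $(t,r)$. We conclude by \eqref{mor} and dominated convergence.
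\end{proof}

We have no control of the degree of $q_\ell$. The error can nevertheless be removed, because the constant in the next lemma does not depend on the degree.

\begin{lemma}\label{solve}
For every polynomial $\Psi$ for which the right side below is finite, there is a polynomial $\Theta$ with $\mcl\Theta=\Psi$ in the sense of distributions and
\[
\int_R^\infty\big(r^{-2}\tn\Theta^2+r^{-1}|\Theta|_\p^2\big)dr\leq C\int_R^\infty\omega^2\tn\Psi_{-1}^2\,dr .
\]
\end{lemma}

\begin{proof}
Let $J$ be the degree of $\Psi$. Let $\mathcal H$ be the Hilbert space of polynomials of degree at most $J$, with the square of the norm given by the left side. On these polynomials the formal adjoint of $\mcl$, with respect to $\int\ip\cdot\cdot\,d\tau$, is
\[
\mcl^*=\p_\tau^2+2A^*\p_\tau+L-\Lambda,
\]
where $A^*$ is the adjoint of the restriction of $A$. Let $Z$ be such a polynomial with coefficients in $C_0^\infty(\{r>R\})$. Then $\ip{\mcl^*Z}{Z'}=\ip{\mcl Z}{Z'}+2|Z'|_\p^2$. Integrating \eqref{id}, we find
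\[
2\int\ip{\mcl^*Z}{\omega Z'}\,d\tau=\int\Big(2\omega|Z'|_\p^2+\frac R\rho\mcb(Z)\Big)d\tau .
\]
By \eqref{coer} the right side is at least a constant, independent of $J$, times
\[
\|\omega Z'\|_{\mathcal H}^2+\int r^{-2}\tn Z_1^2\,dr .
\]
Therefore $\int r^{-2}\tn Z_1^2dr\leq C\|\mcl^*Z\|^2_{\mathcal H^*}$. Since $\int\ip\Psi Z\,d\tau=\int\ip{\omega\Psi}{Z/r}\,dr$, the Hahn--Banach theorem applied to the functional $\mcl^*Z\mapsto\int\ip\Psi Z\,d\tau$ produces $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $\Theta_\ell$ be given by Lemma \ref{solve} with $\Psi=\mcl q_\ell$, and let $\tilde p_\ell=q_\ell-\Theta_\ell$. Then $p_\ell$ solves the wave equation for $r>R$, and
\begin{equation}\label{conv}
p_\ell\to u\ \text{ in }L^2_{loc}(\{|t|<\rho\}),\qquad\int_R^\infty|\tilde p_\ell-P_\ell\tilde u|_\p^2\,\frac{dr}r\to0 .
\end{equation}
Being an odd polynomial in $t$, it is a finite sum
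\[
p_\ell=\sum_j\frac{t^{2j+1}}{(2j+1)!}(-\Delta)^jf_\ell,
\]
where $f_\ell$ is annihilated by a power of $\Delta$. In particular $p_\ell$ is smooth. Since $\int r^{-2}\tn{\tilde p_\ell}^2dr<\infty$, the function $f_\ell$ is square integrable near infinity. Fix $\delta>0$, and a cutoff $\chi(r)$ which vanishes near $\{r\leq R\}$ and equals one for $r\geq R+\delta$. Then $\chi f_\ell\in\mcp_{R+\delta}$. It remains to improve \eqref{conv} to convergence in $L^2(X)$.

Let $\mcp'$ be the space of those $b\in\mcp_{R+3\delta}$ which vanish outside $\{r>R+3\delta\}$. We claim that there are $\eps_\ell\to0$ with
\begin{equation}\label{claim}
|\lan\Phi(f-\chi f_\ell),b\ran|\leq\eps_\ell\|b\|,\qquad b\in\mcp' .
\end{equation}
Let $w$ be the solution with data $(0,\Phi b)$, and let $\zeta=w_t$. In $\{|t|\leq\rho\}$ both vanish for $r<R+\delta$. By \eqref{id},
\[
2\int_{-\infty}^{\tau_1}\omega|\tilde\zeta'|_\p^2\,d\tau=\omega\mce(\tilde\zeta)\big|_{\tau_1}+\int_{-\infty}^{\tau_1}\frac R\rho\mcb(\tilde\zeta)\,d\tau .
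\]
The last integral is at most $C_\delta\|b\|^2$, by \eqref{bzero} and \eqref{mor}. By Lemma \ref{easy}, we may apply Lemma \ref{infinity} to $U=U_1=\zeta$, and the radiation field $\p_s(\phi*\mcr b)$ of $\zeta$ vanishes for $s<-R-4\delta$. So $\liminf\omega\mce(\tilde\zeta)\leq C_\delta\|b\|^2$, and
\begin{equation}\label{trace}
\int_R^\infty r\,|\p_r\tilde\zeta^{[1]}|^2\,dr\leq C_\delta\|b\|^2 .
\end{equation}

Polarizing Lemma \ref{flux}(b) and using $f\in\mcn_R$, we get $\lan f,\Phi b\ran=\lan\nabla u^{[1]},\nabla w^{[1]}\ran$. Similarly $\lan\chi f_\ell,\Phi b\ran=\lan\nabla p_\ell^{[1]},\nabla w^{[1]}\ran$. To justify this, integrate the polarized conservation law over $\{0<t<\rho,\ r<r_1\}$. By Lemma \ref{easy}, the energy of $p_\ell(t)$ in $\{T<r<2T\}$ tends to zero as $T\to\infty$, uniformly for $0\leq t\leq2T$. So the flux through $r=r_1$, averaged over $r_1\in(T,2T)$, tends to zero.

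Write $u^{[1]}-p_\ell^{[1]}=a_\ell+a_\ell^*$, where $\tilde a_\ell=(1-P_\ell)\tilde u^{[1]}$. By \eqref{mor} and dominated convergence, $\|\nabla a_\ell\|\to0$. Also $\|\nabla w^{[1]}\|\leq\|b\|$. For the other term, the wave equation gives
\[
(-\p_r^2+Q)\tilde w^{[1]}=-2\p_r\tilde\zeta^{[1]}.
\]
Both $\nabla a_\ell^*$ and $a_\ell^*/r$ are square integrable near infinity, so we may integrate by parts:
\[
\lan\nabla a_\ell^*,\nabla w^{[1]}\ran=-2\int_R^\infty\big((P_\ell\tilde u-\tilde p_\ell)^{[1]},\p_r\tilde\zeta^{[1]}\big)\,dr .
\]
Now \eqref{claim} follows from \eqref{conv} and \eqref{trace}.

Let $\mathbf 1$ be the characteristic function of $\{r>R+3\delta\}$. The functions $\mathbf 1\Phi\chi f_\ell$ lie in $\mcp'$. By \eqref{claim} they converge in $L^2(X)$ to the orthogonal projection of $\Phi f$ onto $\overline{\mcp'}$. By finite speed of propagation they equal $-\mathbf 1\int(\p_t\phi)\,p_\ell\,dt$, so by \eqref{conv} the limit is $\mathbf 1\Phi f$. Since $(1-\mathbf 1)\Phi f\in\mcp_{R+3\delta}$, we get $\Phi f\in\overline{\mcp_{R+3\delta}}$. Letting $\delta\to0$ gives $f\in\overline{\mcp_{R'}}$.
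\end{proof}

\section{Estimates For The Adjoint}

Let $\mcd=C_0^\infty((-\infty,-R_0)\times Y)$. For $G\in\mcd$ let $G^\flat(\theta)=\int e^{\theta s}G(s)\,ds$, $\theta>0$, be its Laplace transform. For $R\geq R_0$, put $s=-Re^a$ and $\varphi(a)=|s|^{1/2}G(s)$. Since
\[
\int_0^\infty|G^\flat|^2d\theta=\iint\frac{(G(s),G(s'))}{|s|+|s'|}\,ds\,ds'
\qquad\text{and}\qquad\int_\mr\frac{da}{2\cosh(a/2)}=\pi,
\]
we have
\begin{equation}\label{carleman}
\|G\|^2-\frac1\pi\int_0^\infty|G^\flat|^2d\theta=\iint\frac{|\varphi(a)-\varphi(a')|^2}{4\pi\cosh\frac{a-a'}2}\,da\,da' .
\end{equation}
The kernel $1/(|s|+|s'|)$ is familiar from the exterior energy formulas of \cite{cks,cl} in even dimensional Euclidean space. It appears on every asymptotically Euclidean manifold:

\begin{prop}\label{adjoint}
Uniformly for $G\in\mcd$,
\begin{equation}\label{hankel}
4\|\mcr^*G\|^2=\|G\|^2+\frac1\pi\int_0^\infty\big(\cos(\pi\nu)G^\flat,G^\flat\big)\,d\theta+O\big(\||s|^{-1/2}G\|^2\big).
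\end{equation}
\end{prop}

\begin{proof}
Let $W$ be the solution with radiation field $G/2$. By Theorem \ref{fried} its energy is $\frac12\|G\|^2$, and $W_t(0)=\mcr^*G$. It is smooth, since all its derivatives in $t$ have finite energy. By Lemma \ref{flux}(b), for $t\geq0$ all its energy lies in $\{r>c+t\}$, for some $c>R_0$. We normalize $W$ to vanish elsewhere in $\{t\geq0\}$. Then $W_t$ corresponds in the same way to $\p_sG$. Consider the bounded symmetric form
\begin{align*}
\Gamma(G_1,G_2)&=4\lan\mcr^*G_1,\mcr^*G_2\ran-\lan G_1,G_2\ran\\
&=2\lan\p_tW_1(0),\p_tW_2(0)\ran-2\lan\nabla W_1(0),\nabla W_2(0)\ran .
\end{align*}
The second expression and the wave equation show that $\Gamma(\p_sG_1,G_2)=\Gamma(G_1,\p_sG_2)$. Put $\Gamma_1(G_1,G_2)=\Gamma(sG_1,G_2)+\Gamma(G_1,sG_2)$. With the skew-symmetric operator $D=s\p_s+\frac12$, we get
\begin{equation}\label{gammaone}
\Gamma_1(\p_sG_1,G_2)=4\lan\mcr^*DG_1,\mcr^*G_2\ran+4\lan\mcr^*G_1,\mcr^*DG_2\ran .
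\end{equation}

\emph{Step 1.} We prove that
\begin{equation}\label{bounded}
|\Gamma_1(\p_sG_1,G_2)|\leq C\|\p_sG_1\|\,\|G_2\| .
\end{equation}
Let $u$ have data $(0,f)$, where $f\in C_0^\infty(\{r>R_0\})$, and let $S=t\p_t+r\p_r=s\p_s-x\p_x$. Then $\Box S\tilde u=r^{-3}\dot M\tilde u$. The data of $\gamma^{-1}S\tilde u$ are $(0,(D_r+\frac12)f)$, where $D_r=\gamma^{-1}(r\p_r+\frac12)\gamma$. Moreover $S\tilde u$ is smooth in $(s,x,y)$ up to $x=0$, and there $\p_sS\tilde u=(D+\frac12)\mcr f$.

Differentiate in $t$ the energy pairing of $\gamma^{-1}S\tilde u$ with $W$, and integrate over $t>0$. On the intersection of the supports $s$ is bounded, so Lemma \ref{flux}(c) gives the limit as $t\to\infty$. We obtain
\begin{gather*}
\lan D\mcr f,G\ran=\lan D_rf,\mcr^*G\ran+\mck(f,G),\\
\mck(f,G)=\iint_{0<t<r-R_0}r^{-3}(\dot M\tilde u,\tilde W_t)\,dt\,dr .
\end{gather*}
By \eqref{mor}, a solution $U$ which vanishes on $\{t=0\}$ or on $\{t=r-R_0\geq0\}$ satisfies
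\begin{equation}\label{mortwo}
\iint_{|t|<r-R_0}r^{-3}|\tilde U|_1^2\,dt\,dr\leq CE(U).
\end{equation}
Hence $|\mck(f,G)|\leq C\|f\|\|\p_sG\|$. It follows that $D_r\mcr^*G\in L^2$, and that for all $f\in L^2(\{r>R_0\})$
\[
\lan f,\mcr^*DG\ran=\lan f,D_r\mcr^*G\ran-\mck(f,G).
\]
Let $f_j=\mcr^*G_j$. These functions vanish near $r=R_0$, and $(\tilde f_1,\tilde f_2)$ is integrable in $r$. Thus $\lan f_1,D_rf_2\ran+\lan D_rf_1,f_2\ran=\int\p_r\big(r(\tilde f_1,\tilde f_2)\big)dr=0$. So \eqref{gammaone} becomes
\[
\Gamma_1(\p_sG_1,G_2)=-4\mck(f_2,G_1)-4\mck(f_1,G_2).
\]
The first term satisfies \eqref{bounded}. In the second, $u=\frac12(W_1(t)-W_1(-t))$. We integrate by parts in $t$ to move the derivative from $W_2$ to $u$. There are no boundary terms, and \eqref{mortwo}, applied to $\p_tW_1$ and $W_2$, gives \eqref{bounded}.

\emph{Step 2.} The space $\p_s\mcd$ consists of the $G\in\mcd$ with $\int G\,ds=0$, and is dense in $L^2(s<-R_0)$. By \eqref{bounded} there is a bounded symmetric form $\Gamma_2$ which agrees with $\Gamma_1$ whenever one argument lies in $\p_s\mcd$. Hence
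\[
\Gamma_1(G_1,G_2)=\Gamma_2(G_1,G_2)-\beta\Big(\int G_1\,ds,\int G_2\,ds\Big)
\]
for some symmetric form $\beta$ on $C^\infty(Y)$. Now $\p_\theta\Gamma(e^{\theta s}G,e^{\theta s}G)=\Gamma_1(e^{\theta s}G,e^{\theta s}G)$. Integrating over $\theta>0$, we find
\begin{equation}\label{beta}
4\|\mcr^*G\|^2=\|G\|^2+\int_0^\infty\beta(G^\flat,G^\flat)\,d\theta+O\big(\||s|^{-1/2}G\|^2\big).
\end{equation}

\emph{Step 3.} To identify $\beta$, fix $v\in C^\infty(Y)$ and $\chi\in C_0^\infty((1,2))$ with $\int\chi^2=1$. For large $T$ put $\chi_T(\lambda)=\chi(T^{-1}\log\lambda)$, extended by zero to $\lambda\leq0$, and
\begin{equation}\label{test}
G_T=\chi_T(-s)\,|s|^{-1/2}v .
\end{equation}
Then $\|G_T\|^2=T|v|^2$, and the right side of \eqref{carleman} is $O(|v|^2/T)$. By \eqref{beta},
\begin{equation}\label{limit}
4T^{-1}\|\mcr^*G_T\|^2\to|v|^2+\pi\beta(v,v).
\end{equation}
We compute this limit in a second way. For $0\leq t<r$ the function
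\[
V_0=\sqrt r\;\nu^{-1}\sin\big(\nu\arccos(t/r)\big)v
\]
solves $(\p_t^2-\p_r^2+r^{-2}M_0)V_0=0$, which reduces to Chebyshev's equation. It has the form $\sqrt{2(r-t)}\,\Xi(1-t/r,y)$, where $\Xi\in C^\infty([0,1]\times Y)$ and $\Xi(0,\cdot)=v$. Let $\tilde V=\chi_T(r-t)V_0$. Then
\[
\Box\tilde V=-2\chi_T'(r-t)(\p_t+\p_r)V_0+Q_1\tilde V=O\big(T^{-1}(r-t)^{1/2}r^{-2}\big).
\]
Each dyadic range of $r-t$ contributes $O(1/T)$ to the norm of $\Box\tilde V$ in $L^1((0,\infty);L^2)$, and there are $O(T)$ such ranges. So the exact solution with the same Cauchy data stays within $O(1)$ of $V$ in energy norm. By Lemma \ref{flux}(c) its radiation field is
\[
\p_s\big(\chi_T(-s)\sqrt{2|s|}\big)v+O_{L^2}(1)=-G_T/\sqrt2+O_{L^2}(1).
\]
We have $\mcr^*\mcr_+(f_1,f_2)=f_2/2$ and $\tilde V_t(0)=-\chi_T(r)r^{-1/2}\cos(\pi\nu/2)v+O_{L^2}(1)$. Therefore the limit in \eqref{limit} equals $2|\cos(\pi\nu/2)v|^2$. This means that $\pi\beta(v,v)=(\cos(\pi\nu)v,v)$.
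\end{proof}

\begin{cor}\label{onto}
Let $w_R(s)=1$ if $\kappa>0$, and $w_R(s)=\log(e|s|/R)$ if $\kappa=0$. There are $R_2\geq R_1$ and $C$ with the following property. If $R\geq R_2$ and $w_RF\in L^2(s<-R)$, then there is $f\in L^2(X)$ with $\mcr f=F$ for $s<-R$ and $\|f\|\leq C\|w_RF\|_{L^2(s<-R)}$.
\end{cor}

\begin{proof}
By duality it suffices to prove that $\|G/w_R\|\leq C\|\mcr^*G\|$ for $G\in\mcd$ supported in $\{s<-R\}$. If $\kappa>0$, then \eqref{carleman} and \eqref{hankel} give
\[
4\|\mcr^*G\|^2\geq\big(\min(\kappa,1)-C/R\big)\|G\|^2 .
\]
If $\kappa=0$, the main terms in \eqref{hankel} are still bounded below by \eqref{carleman}. Here $\varphi$ is supported in $a>0$. For $1\leq d\leq2$, the discrete Hardy inequality on progressions of step $d$ gives
\[
\|G/w_R\|^2=\int\frac{|\varphi(a)|^2}{(1+a)^2}\,da\leq4\int|\varphi(a)-\varphi(a-d)|^2\,da .
\]
Integrating in $d$, we see that \eqref{carleman} is at least a constant times $\|G/w_R\|^2$. The error in \eqref{hankel} is at most $CR^{-1}\|G/w_R\|^2$, and is absorbed when $R$ is large.
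\end{proof}

\section{Data With A Finite Rate Of Decay}

We now use \eqref{id} with $c<0$, and we discard the polynomials of low degree instead of keeping them.

\begin{prop}\label{lowfreq}
Let $R\geq R_1$, let $m\geq2$ be even, and let $f\in\mcn_R$ satisfy $x^{-m-1}f\in L^2$. If $d\geq2R$ and $\psi\in C_0^\infty((-d,d))$ is even, then
\[
\|\widehat\psi(\sqrt\Delta)f\|_{L^2(r>4d)}\leq C\,\frac{(3R)^m}{m!}\,\|\p_t^m\psi\|_{L^1}\|f\|,
\]
where $C$ depends only on $(X,g)$.
\end{prop}

\begin{proof}
We first find $w\in x^{1/2}L^2$ with $\Delta^{m/2}w=f$ near infinity. Conjugating by $r^{1/2}$ turns $r^2(-\p_r^2+Q)$ into $-(r\p_r)^2+\nu^2+(M-M_0)$. On the cylinder $\mr_{\log r}\times Y$, the operator $-(r\p_r)^2+\nu^2$ is an isomorphism from $r^{-\alpha}H^2$ to $r^{-\alpha}L^2$ unless $\alpha=\pm\nu_j$. The perturbation $M-M_0$, cut off to a small neighborhood of infinity, has small norm. So we can invert $\Delta$ near infinity, losing any power of $r$ greater than two. Doing this $m/2$ times and cutting off gives $w$.

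We may replace $f,w,R$ by $\Phi f,\Phi w,R+\delta$, and let $\delta\to0$ at the end. Thus we assume that $f,w\in H^\infty$, and we only use that $d\geq R$.

Let $u$ have data $(0,f)$, and let $\p_t^{-1}$ denote integration from $t=0$. Take $c=-R$, so that $\rho=r+R$, and put
\[
Z=(1-\Pi_{m-1})\p_t^{-m}\tilde u,\qquad r>R .
\]
The function $\mcl Z$ is a polynomial in $\sigma$ of degree less than $m$, so $\ip{\mcl Z}{Z'}=0$. Since $Z$ is odd in $\sigma$, we also have $\Pi_2Z=0$. By Lemma \ref{identity},
\begin{equation}\label{mono}
\frac R2\int_{\tau_0}^\infty\mcb_0(Z)\frac{d\tau}\rho\leq\liminf_{\tau\to\infty}\omega\mce(Z)-\omega\mce(Z)\big|_{\tau_0}.
\end{equation}
Put $B=(3R)^m\|f\|/m!$. We show that both terms on the right are at most $CRB^2$, for some $\tau_0$ corresponding to $r\in(R,2R)$.

For the first, let $U_1$ be the solution with data $(0,(-1)^{m/2}w)$. The solution $u-\p_t^mU_1$ has data in $C_0^\infty$. By Theorem \ref{fried}, $U_1$ and $U_2=\p_t^{-m}(u-\p_t^mU_1)$ satisfy the hypotheses of Lemma \ref{infinity}. Their sum $U$ satisfies $\p_t^mU=u$, so $Z=(1-\Pi_{m-1})\tilde U$. The function $F$ of that lemma is in $L^2(s<0)$, and $\p_s^mF=\mcr f$. Hence $F=0$ for $s<-R$, and
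\[
\|F\|_{L^2(-R<s<R)}\leq\frac{(2R)^m}{m!}\|\mcr f\|\leq B .
\]
The projection $1-\Pi_{m-1}$ commutes with $\p_\tau$ and $L$. So Lemma \ref{infinity} gives $\liminf\omega\mce(Z)\leq CRB^2$.

For the second, if $R<r<2R$ then $\rho<3R$, and
\[
-\omega\mce(Z)\leq C\tn Z_1^2\leq C\Big(\frac{(3R)^m}{m!}\Big)^2\tn{\tilde u}_1^2 .
\]
Since $\|\nabla u(t)\|\leq\|f\|$ and $\|u(t)\|\leq|t|\|f\|$, the mean of $\tn{\tilde u}_1^2$ over $R<r<2R$ is at most $CR\|f\|^2$. This gives the required $\tau_0$.

From \eqref{mono} and \eqref{bzero} we obtain
\begin{equation}\label{zsmall}
\iint_{|t|<r/2,\ r>2R}\big(|Z_t|^2+|Z_r|^2+r^{-2}|Z|_1^2\big)\frac{dt\,dr}r\leq CB^2 .
\end{equation}
The solution $\psi*u$, with convolution in $t$, has data $(0,\widehat\psi(\sqrt\Delta)f)$. Convolution with $\p_t^m\psi$ annihilates polynomials of degree less than $m$, so $\psi*\tilde u=\p_t^m\psi*Z$ where $|t|+d<\rho$. Let $\lambda\geq4d$. By finite speed of propagation, the energy of $\psi*u$ in $\{\lambda<r<2\lambda\}$ at time $0$ is at most its energy in $\{\frac78\lambda<r<\frac{17}8\lambda\}$ at any time $t\in(0,\lambda/8)$. In this region $|t|+d<r/2$ and $r>2R$. Average over $t$, apply Young's inequality, and sum over $\lambda=2^j\cdot4d$, $j\geq0$. The proposition follows from \eqref{zsmall}.
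\end{proof}

\section{Proof Of Theorem \ref{main}}\label{proof}

Let $R_*=R_2+1$. By Corollary \ref{onto}, for $R\geq R_2$ and $f\in L^2(X)$,
\begin{equation}\label{distn}
\dist(f,\mcn_R)\leq C\|w_R\mcr f\|_{L^2(s<-R)} .
\end{equation}

\emph{Proof of (i).} By Lemma \ref{easy}, $\overline{\mcp_R}\subset\mcn_R$. Conversely, let $f\in\mcn_R$ and $0<\delta<1$. By Proposition \ref{approx} and \eqref{distn},
\[
\dist(f,\mcp_R)\leq\dist(f,\mcn_{R-\delta})\leq C\|\mcr f\|_{L^2(-R<s<-R+\delta)} .
\]
The right side tends to zero with $\delta$.

\emph{Proof of (ii).} The first inequality holds because $\sqrt2\,\mcr$ is an isometry and $\mcp_R\subset\mcn_R$. The second, and its improvement when $\kappa>0$, follow from (i) and \eqref{distn}.

Suppose that $\kappa=0$, and that the second inequality holds for some $R\geq R_*$ with a weight $w=o(\log|s|)$. In \eqref{test} choose for $v$ a normalized eigenfunction with $1+\cos\pi\nu_j\leq T^{-2}$. By \eqref{carleman} and \eqref{hankel}, $\|\mcr^*G_T\|=O(T^{-1/2})$. By Corollary \ref{onto} there is $f$ with $\mcr f=G_T$ for $s<-R$. After subtracting an element of $\mcp_R$ we may assume that $\|f\|\leq C\|wG_T\|=o(T^{3/2})$. Then
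\[
T=\|G_T\|^2=\lan f,\mcr^*G_T\ran=o(T),
\]
which is impossible.

\emph{Proof of (iii).} We may assume that $N\geq3$. Let $m$ be the largest even integer not exceeding $N-1$. Fix an even Schwartz function $\eta$ with $\widehat\eta\in C_0^\infty((-1,1))$ and $\widehat\eta(0)=1$. We use the cutoffs of Ehrenpreis, see \cite[Section 1.4]{hor}: for an absolute constant $C_0$, there is an even $\chi_m\in C_0^\infty((-d,d))$, equal to one on $[-d/2,d/2]$, with $|\p_t^j\chi_m|\leq(C_0m/d)^j$ for $0\leq j\leq m$. Let
\[
\psi(t)=\chi_m(t)\,\frac md\,\eta\Big(\frac{mt}d\Big),\qquad d=6e(C_0+1)R .
\]
Bernstein's inequality $\|\p_t^j\eta\|_{L^1}\leq\|\eta\|_{L^1}$ gives $\|\p_t^m\psi\|_{L^1}\leq C((C_0+1)m/d)^m$. Since $m!\geq(m/e)^m$, Proposition \ref{lowfreq} yields
\[
\|\widehat\psi(\sqrt\Delta)f\|_{L^2(r>4d)}\leq C2^{-m}\|f\| .
\]
On the other hand,
\[
|1-\widehat\psi(\lambda)|\leq|1-\widehat\eta(d\lambda/m)|+\int_{|t|>m/2}|\eta|\,dt\leq\frac Cm(1+R|\lambda|).
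\]
These two bounds give \eqref{finite} with $K=24e(C_0+1)$. \qed

\begin{proof}[Proof of Corollary \ref{helgason}]
The function $\Phi f$ lies in $\mcn_{R+\delta}\cap H^\infty$ and in every $x^NL^2$. Apply \eqref{finite} with $\max(R+\delta,R_*)$ in place of $R$, and let $N\to\infty$. This shows that $\Phi f\in C_0^\infty(X)$. By Theorem \ref{comp}, $\Phi f=0$ for $r>R+\delta$. Now let $\delta\to0$.
\end{proof}

We end with the two examples announced in the introduction.

\emph{The rate in \eqref{finite} is optimal, for every $K$.} In $\mr^n$, fix an integer $k\geq1$ with $2k+1>K^2$. Let $Y_\ell$ be a spherical harmonic of degree $\ell=(2k+1)j$, with $j$ large, and let
\[
f=r^{2-n-\ell}(r^2-R^2)_+^{kj}\,Y_\ell .
\]
Then $f\in\mcp_R$ and $r^{j-2}f\in L^2$. The radial density of $|f|^2$ is proportional to $r^{3-n}\big(r^{-1}(1-R^2/r^2)_+^k\big)^{2j}$. As $j\to\infty$ it concentrates at $r=R\sqrt{2k+1}>KR$, and Laplace's method gives $R\|\nabla f\|\leq C_kj\|f\|$. So the two sides of \eqref{finite} are comparable when $N=j-2$.

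\emph{The estimate \eqref{stab} need not hold for every $R>1/\eps$.} Take a warped product with $g=dr^2+h_0$ for $R\leq r\leq R+400$. Let $\phi_j$ be an eigenfunction of $\nu$ with eigenvalue $\nu_j\to\infty$, and let $\chi\in C_0^\infty((R,R+2))$ equal one on an interval of length one. Consider the functions
\[
f=\chi(r)\sum_{|k|\leq\nu_j}c_ke^{2\pi ikr}\,\phi_j .
\]
For $0\leq t\leq300$ and $r>R+t$, the solution with data $(0,f)$ agrees with a solution of the Klein--Gordon equation on the line, with mass $\nu_j+o(1)$. Up to rapidly decreasing tails, its group velocities are less than $0.99$. By nonstationary phase, $E_R(300)=O(\nu_j^{-\infty})\|f\|^2$. Since $\mcr f=0$ for $s<-R-2$, Lemma \ref{flux}(b) shows that the right side of \eqref{stab} is $O(\nu_j^{-\infty})\|f\|$.

The $\phi_j$ component of $\tilde p$, for $p\in\mcp_R$, solves an ordinary differential equation on $r>R$ with a regular singular point at infinity. The exponents of $r$ there are $\frac12\pm\nu_j+2l$, with $l=0,1,\dots$, and at most $\nu_j$ of them are less than $-\frac12$. So these components span a space of dimension at most $\nu_j$. Some nonzero $f$ of the above form is therefore orthogonal to $\mcp_R$, and \eqref{stab} fails as $j\to\infty$.

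\end{document}
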